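# Chern–Osserman inequalities in hyperbolic space in every dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $M^m$, $2\le m<n$, be a complete connected immersed submanifold of the hyperbolic space $\mathbb H^n$ of curvature $-1$. Let $B$ be its second fundamental form. Fix $o\in\mathbb H^n$, let $r$ be the distance to $o$, and put $D_t=\{x\in M:r(x)<t\}$ and $\omega=\operatorname{Vol}(S^{m-1})$. The density at infinity is
$$\Theta=\lim_{t\to\infty}\frac{\operatorname{Vol}(D_t)}{\omega\int_0^t\sinh^{m-1}}.$$
For minimal $M$ the ratio is nondecreasing [1], so $\Theta$ is also its supremum.

### Known results

A minimal surface with $\int|B|^2<\infty$ has finite topological type and satisfies the Chern–Osserman inequality
$$\Theta-\chi(M)=\Theta-1+b_1(M)\le\frac1{4\pi}\int_M|B|^2. \tag{CO}$$
This is due to Chen and Cheng [5]. It is also the hyperbolic case of the main theorem of Gimeno and Palmer [11], who express the defect as a limit of boundary terms. The Euclidean case is a classical equality.

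For surfaces regular at infinity, Bernstein [2] characterized equality in (CO), and Nguyen [13] improved the coefficient of $\Theta$ when $o\notin M$. Esteve and Palmer [9] treated surfaces in Cartan–Hadamard manifolds under additional hypotheses.

For $m\ge3$ the general results are qualitative.

- If $M$ is minimal and $\int|B|^m<\infty$, then $M$ is proper and of finite topological type (de Oliveira [7]). The same conclusion holds whenever $\limsup_{x\to\infty}|B|<1$; see [3].
- Lima, Mari, Montenegro and Vieira [12] proved that a minimal $M$ has $\Theta<\infty$ if $\int|B|^m<\infty$. More generally, it suffices that $|B|^2\le c/(\rho\log^\alpha\rho)$ at infinity, where $\rho$ is the intrinsic distance and $\alpha>1$.

The authors of [12] remark that they found no higher-dimensional analogue of (CO). They also note that an equality of Euclidean type is impossible, because $\Theta$ depends on $o$. The recent bounds on ends and Betti numbers in [15, 16] concern Euclidean space.

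### New results

We prove an inequality, its converse, and an equality, in all dimensions and codimensions. Fix $\lambda\in(0,1)$, write $|B|_{op}=\max_{|X|=1}|B(X,X)|$, and set
$$\Omega=\{|B|_{op}\ge\lambda\},\qquad T=\int_\Omega|B|^m,\qquad W=\int_M\frac{|B|^2}{\cosh^{m-1}r}.$$
Positive constants $c,C$ depend only on $n$ and $\lambda$, and on $p$ where it occurs. We do not claim that they are sharp. Betti numbers are taken over any field.

**Theorem 1.** *Let $M$ be minimal with $T<\infty$. Then $M$ is properly immersed and diffeomorphic to the interior of a compact manifold with boundary. Moreover,*
$$\text{(a)}\ \ \sum_{i\ge1}b_i(M)\le CT,\qquad \text{(b)}\ \ \Theta\le1+C(T+W),\qquad \text{(c)}\ \ W\le C(T+\Theta).$$
*In particular, $\Theta<\infty$ if and only if $W<\infty$.*

**Corollary 2.** *Let $M$ be minimal with $B\in L^p$, where $m\le p<\infty$. Then $M$ is proper, has finite topological type, and*
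$$\Theta-1+\sum_{i\ge1}b_i(M)\le C\left(\|B\|_p^2+\|B\|_p^p\right).$$

For $m=p=2$ this is (CO) up to the constant. Section 8 shows that the corollary fails for $1<p<m$, and that even surfaces with arbitrarily small $\|B\|_\infty$ can have $\Theta=\infty$. It also shows that the exponent $2$ cannot be increased. Thus the naive analogue $\Theta-1\le C\int|B|^m$ is false for every $m\ge3$.

The dependence on $o$ is captured exactly by a weighted Euler characteristic.

**Theorem 3.** *Let $M$ be minimal with $T+W<\infty$. Suppose that $\cosh r$ is a Morse function on $M$, as it is for almost every $o$. Then*
$$\Theta=\sum_{x\ \mathrm{critical}}\frac{(-1)^{\operatorname{ind}x}}{\cosh^{m-1}r(x)}+\frac1\omega\int_MQ,$$
*where the sum is finite and $Q\in L^1(M)$ is the explicit curvature expression (8).*

For surfaces we strengthen (CO) while keeping its constant.

**Theorem 4.** *Let $M$ be a minimal surface with $T<\infty$. There is $R\ge3$ such that $r$ has no critical points in $\{r\ge R\}$, and for every such $R$,*
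$$\Theta-\chi(M)\le\frac1{4\pi}\int_M|B|^2\min\{1,3e^{R-r}\}.$$
*If $\int|B|^2<\infty$, then*
$$\Theta-\chi(M)=\frac1{4\pi}\int_M|B|^2-\frac1{2\pi}\int_M\tanh^2(r/2)\,|\nabla^\perp r|^2 .$$
*Equality holds in (CO) only for totally geodesic planes through $o$.*

The last integral evaluates the defect $G_{-1}$ of [11], with no regularity assumed at infinity.

Finally, the upper bounds survive without minimality.

**Theorem 5.** *Let $M$ be properly immersed, not necessarily minimal, with $T<\infty$. Then $M$ has finite topological type and $\sum_{i\ge1}b_i\le CT$. If $W<\infty$, the limit $\Theta$ exists and $\Theta\le C(1+T+W)$. For $m\le p<\infty$,*
$$T+W\le C\left(\|B\|_p^2+\|B\|_p^p\right).$$

The main difficulty is to control the region where $M$ is almost tangent to the spheres about $o$. We perturb $\log\cosh r$ randomly and independently in each unit ball. A large such region produces many local minima. Connectedness then forces almost as many saddles, and saddles can occur only in $\Omega$.

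Averaging Morse inequalities goes back to Chern and Lashof [6], and Gayet and Welschinger [10] combined it with the Kac–Rice formula. The criterion $W<\infty$ is analogous to the $L^2$ rectifiability criteria of Bishop and Jones [4].

## 2. Two integral lemmas

Bars denote ambient derivatives. On $M$ put
$$u=\cosh r,\quad h=\log u,\quad w=u^{1-m},\quad \nu=(\bar\nabla h)^\perp,$$
$$\tau=|\nabla h|,\quad \sigma=|\nu|,\quad q=1-\tau^2=\sigma^2+u^{-2}.$$
Let $A=\langle B,\nu\rangle$ and $\beta=A(\nabla h,\nabla h)$. Then $|\beta|\le|A|\le|B|\sigma$.

The identity $\bar\nabla^2u=u\bar g$ gives
$$\nabla^2u=u(I+A),\qquad \nabla^2h=I-dh\otimes dh+A,\qquad \nabla_X^\perp\nu=-B(X,\nabla h)-dh(X)\nu. \tag{1}$$
Hence, for real $a$,
$$\operatorname{div}(u^{-a}\nabla h)=u^{-a}\big((a+1)q-(a+1-m)+\operatorname{tr}A\big). \tag{2}$$
In particular, $\operatorname{div}(w\nabla h)=w(mq+\operatorname{tr}A)$.

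In Sections 2–4, $M$ is proper but need not be minimal. Boundary integrals are taken at regular values of $r$. Set
$$J(t)=\int_{D_t}wq,\qquad J=J(\infty),\qquad W(t)=\int_{D_t}w|B|^2,\qquad F(t)=\int_{\partial D_t}w\tau .$$
The flux of $u^{-a}\nabla h$ out of $D_t$ is nonnegative. So for $a>m-1$, (2) gives
$$(a+1-m)\int_{D_t}u^{-a}\le(a+1)J(t)+\int_{D_t}w\,|\operatorname{tr}A|. \tag{3}$$

**Lemma 6.** *If $J+W<\infty$, or if $M$ is minimal, then $\Theta$ exists in $[0,\infty]$ and*
$$\omega\Theta=\lim_{t\to\infty}F(t)=\int_Mw(mq+\operatorname{tr}A).$$
*In particular, $\omega\Theta=mJ$ for minimal $M$.*

*Proof.* By (2), $F(t)=\int_{D_t}w(mq+\operatorname{tr}A)$. Since $|\operatorname{tr}A|\le C(q+|B|^2)$, this has a limit under either hypothesis. The coarea formula gives
$$\operatorname{Vol}(D_t)=\int_{D_t}(\tau^2+q)=\int_0^t\tanh y\,\cosh^{m-1}y\,F(y)\,dy+\int_{D_t}q.$$
The first term, divided by $\int_0^t\sinh^{m-1}$, tends to $\lim F$. If $J<\infty$, the second is $o(\cosh^{m-1}t)$ by dominated convergence. If $M$ is minimal and $J=\infty$, the first term already gives $\Theta=\infty$. ∎

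**Lemma 7.** *Let $0<\delta<1$, and let $z$ be either $q$ or $\sigma^2$. Then*
$$\int_{D_t}wz\le C_\delta\Big(\int_{D_t\cap\{\tau<\delta\}}wz+W(t)\Big).$$

*Proof.* By (1), both choices satisfy $\langle\nabla z,\nabla h\rangle=-2\tau^2z-2\beta$. With $\Lambda=m/(2\delta^2)$ we obtain
$$\operatorname{div}(e^{\Lambda q}zw\nabla h)=e^{\Lambda q}w\Big[z\big(q(m-2\Lambda\tau^2)-2\tau^2\big)+z\operatorname{tr}A-2(1+\Lambda z)\beta\Big].$$
The choice of $\Lambda$ ensures that
$$q(m-2\Lambda\tau^2)-2\tau^2\le-2\delta^2+(m+2)\mathbf 1_{\{\tau<\delta\}}.$$
Since $\sigma^2\le z\le1$, the last two terms in the bracket sum to at most $C_\delta|B|\sqrt z\le\delta^2z+C'_\delta|B|^2$. Integrate over $D_t$. The outward flux is nonnegative and $1\le e^{\Lambda q}\le e^\Lambda$, so the lemma follows. ∎

## 3. A random Morse function

**Proposition 8.** *Let $M$ be proper with $T<\infty$. Then $M$ carries a proper Morse function, bounded below, with at most $CT$ critical points of positive index and at most $1+CT$ of index zero. Moreover, there is $\delta_0=\delta_0(n,\lambda)\in(0,1)$ such that*
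$$\operatorname{Vol}\{\tau<\delta_0\}\le C(1+T).$$

*Proof.* **Step 1: the function.** Let $\{p_j\}$ be a maximal $1$-separated subset of $\mathbb H^n$. Identify each $T_{p_j}\mathbb H^n$ isometrically with $\mathbb R^n$. Fix a smooth cutoff $\eta$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put
$$\Phi_j=\eta(\operatorname{dist}(p_j,\cdot))\exp_{p_j}^{-1}:\mathbb H^n\to\mathbb R^n.$$
These maps are uniformly bounded in $C^2$. Their supports overlap with multiplicity bounded in terms of $n$.

Let $a_j$ be independent and uniformly distributed in the ball of radius $\varepsilon$ in $\mathbb R^n$. Define
$$\xi=\sum_j\langle a_j,\Phi_j\rangle,\qquad f=h+\xi.$$
Put $\theta=(1-\lambda)/4$. Choose $\varepsilon=\varepsilon(n,\lambda)$ so small that $|\xi|,|\bar\nabla\xi|,|\bar\nabla^2\xi|\le\theta$ for every outcome. Then $f|_M$ is proper and bounded below.

At a critical point of $f|_M$ we have $\tau\le\theta$ and
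$$\nabla^2f=I-dh\otimes dh+\bar\nabla^2\xi|_{TM}+\langle B,\bar\nabla f\rangle .$$
So $|\nabla^2f-I|_{op}\le2\theta+(1+\theta)|B|_{op}$. Off $\Omega$ this is at most $3\theta+\lambda=1-\theta$. Therefore, at critical points,
$$\nabla^2f\ge\theta I\ \text{ off }\Omega,\qquad |\det\nabla^2f|\le C|B|^m\ \text{ on }\Omega. \tag{4}$$

**Step 2: the law of the gradient.** Fix $x\in M$. Then $\nabla\xi(x)=\sum_jL_ja_j$, where the $L_j:\mathbb R^n\to T_xM$ are linear maps of norm at most $C$. At most $C$ of them are nonzero.

Choose $j_0$ with $p_{j_0}$ within distance $1$ of $x$. At $x$ we have $|d\Phi_{j_0}(X)|\ge|X|/\sinh1$, so all $m$ singular values of $L_{j_0}$ lie in $[c,C]$. Hence $L_{j_0}a_{j_0}$ has a continuous density that is at most $C$ everywhere. This density is at least $c$ on a ball about $0$ of some radius $2\delta_0(n,\lambda)$.

The sum of the other terms is independent of $a_{j_0}$, and has norm at most $\delta_0$ with probability at least $c$. By convolution, the density $\varrho_x$ of $\nabla\xi(x)$ satisfies
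$$\varrho_x\le C,\qquad \varrho_x(v)\ge c\ \text{ for }|v|\le\delta_0. \tag{5}$$

**Step 3: counting critical points.** Over a relatively compact open subset of $M$ only finitely many $a_j$ matter. Collect them into $a\in\mathbb R^k$, with probability density $\pi(a)$, and write $\nabla\xi(x)=L_xa$.

Since $L_x$ is onto, the set $\{(x,a):\nabla h(x)+L_xa=0\}$ is a $k$-manifold. Its tangent space is $\{(v,\alpha):\nabla^2f\,v+L_x\alpha=0\}$. The projection to $\mathbb R^k$ is singular exactly where $\det\nabla^2f=0$. By Sard's theorem, $f|_M$ is almost surely Morse.

The Jacobians of the projections to $\mathbb R^k$ and to $M$ have ratio $|\det\nabla^2f|/\sqrt{\det L_xL_x^*}$. Let $N(E)$ be the number of critical points in a Borel set $E$. The area and coarea formulas give the Kac–Rice formula
$$\mathbb E\,N(E)=\int_E\int_{\{L_xa=-\nabla h(x)\}}|\det\nabla^2f(x)|\,\frac{\pi(a)\,d\mathcal H^{k-m}(a)}{\sqrt{\det L_xL_x^*}}\,dx .$$
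Without the factor $|\det\nabla^2f|$, the inner integral equals $\varrho_x(-\nabla h(x))$. Using (4) and (5), and exhausting $M$, we get
$$\mathbb E\,N(\Omega)\le CT,\qquad \mathbb E\,N(M\setminus\Omega)\ge c\operatorname{Vol}(\{\tau<\delta_0\}\setminus\Omega). \tag{6}$$

**Step 4: connectedness.** Almost surely $f|_M$ is Morse and $N(\Omega)<\infty$. Then $M$ is homotopy equivalent to a CW complex with one $i$-cell for each critical point of index $i$.

By (4), at most $N(\Omega)$ cells have positive dimension. The $1$-skeleton is connected, so there are at most $1+N(\Omega)$ vertices. In particular,
$$N(M\setminus\Omega)\le1+N(\Omega).$$
Take expectations, and use (6) and $\operatorname{Vol}\Omega\le\lambda^{-m}T$. This proves the volume bound. Any Morse outcome with $N(\Omega)\le\mathbb E\,N(\Omega)$ is the required function. ∎

## 4. Proof of Theorem 5

The topological assertions follow from Proposition 8 and Morse theory. Since $wq\le1$, Lemma 7 and Proposition 8 give
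$$J(t)\le C\big(1+T+W(t)\big). \tag{7}$$
If $W<\infty$, Lemma 6 now shows that $\Theta$ exists and that $\Theta\le C(J+W)\le C(1+T+W)$.

Suppose $B\in L^p$ with $m\le p<\infty$. Clearly $T\le\lambda^{m-p}\|B\|_p^p$. If $p=2$, then $W\le\|B\|_2^2$.

If $p>2$, put $a=(m-1)p/(p-2)>m-1$. Hölder's inequality, (3), (7) and Young's inequality give
$$\begin{aligned}W(t)&\le\|B\|_p^2\Big(\int_{D_t}u^{-a}\Big)^{1-2/p}\le C\|B\|_p^2\big(1+\|B\|_p^p+W(t)\big)^{1-2/p}\\&\le C\big(\|B\|_p^2+\|B\|_p^p\big)+\tfrac12W(t).\end{aligned}$$
Since $W(t)$ is finite, we can absorb the last term and let $t\to\infty$. ∎

## 5. Properness and the proof of Theorem 3

From now on $M$ is minimal, and properness is no longer assumed. Write $U(x,\ell)$ for intrinsic balls, and put $\mu=(1+\lambda)/2$ and $\kappa=\sqrt{1-\mu}$.

We use the following standard interior estimates. They follow from the local graph representation, elliptic regularity, and the mean value inequality applied to Simons' inequality.

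**(R)** *If $K\ge1/2$ and $|B|_{op}\le2K$ on $U(y,1/(4K))$, then:*

- *$|\nabla B|\le CK^2$ on $U(y,c/K)$;*
- *$\operatorname{Vol}U(y,\ell)\ge c\ell^m$ for $\ell\le c/K$;*
- *$|B|^2(y)\le CK^m\int_{U(y,1/(4K))}|B|^2$.*

The next lemma uses the usual point-picking and convexity arguments; compare [3, 7].

**Lemma 9.** *There is $\varepsilon_0(n,\lambda)>0$ such that $T<\varepsilon_0$ implies $|B|_{op}<\mu$ everywhere. If $T<\infty$, then $M$ is proper, and outside a compact set $|B|_{op}<\mu$ and $\tau\ge\kappa/2$.*

*Proof.* Suppose $|B|_{op}(x)\ge\mu$. Let $y$ maximize $(1-\operatorname{dist}_M(x,\cdot))|B|_{op}$ on $\overline{U(x,1)}$. Put $K=|B|_{op}(y)$ and $\ell=1-\operatorname{dist}_M(x,y)$.

Then $K\ge\ell K\ge\mu\ge1/2$, and $|B|_{op}\le2K$ on $U(y,\ell/2)\supset U(y,1/(4K))$. By (R), $|B|_{op}\ge\lambda K/\mu\ge\lambda$ on a ball $U(y,c/K)$ of volume at least $cK^{-m}$. Hence
$$\int_{\Omega\cap U(x,1)}|B|^m\ge\varepsilon_0 .$$
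This proves the first claim. If $T<\infty$, it also shows that $|B|_{op}<\mu$ outside some ball $U(x_1,R_1)$.

Consider minimizing geodesics from $x_1$, with arclength $\rho$. By (1), $u''\ge\kappa^2u\ge\kappa^2$ for $\rho\ge R_1$. So $u'\ge0$ for $\rho\ge R_2$, where $R_2\ge R_1$ is independent of the geodesic. Since $h''\ge\kappa^2-(h')^2$, comparison gives
$$\tau\ge h'\ge\kappa\tanh\big(\kappa(\rho-R_2)\big)\qquad(\rho\ge R_2).$$
Properness and the bound on $\tau$ follow. ∎

**Proof of Theorem 3.** The function $u$ is Morse exactly when $o$ is a regular value of the normal exponential map, hence for almost every $o$. By Lemma 9, $B$ is bounded and $u$ has finitely many critical points. By (7), $J<\infty$.

Let $S=I+A=u^{-1}\nabla^2u$, and let $\operatorname{cof}S$ be its cofactor tensor. In the spirit of Chern's proof of the Gauss–Bonnet theorem, define away from the critical points
$$X=(\operatorname{cof}S)\frac{\nabla u}{|\nabla u|^m}=\frac w{\tau^m}(\operatorname{cof}S)\nabla h,\qquad Q=\operatorname{div}X.$$

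Since $S\operatorname{cof}S=(\det S)I$, in an orthonormal frame we have
$$\sum(\operatorname{cof}S)_{ij}\nabla_i\frac{u_j}{|\nabla u|^m}=\frac{u\,(m\det S-m\det S)}{|\nabla u|^m}=0.$$
So only the divergence of $\operatorname{cof}S$ contributes to $Q$. In terms of the generalized Kronecker symbol,
$$(\operatorname{cof}S)_{ij}=\frac1{(m-1)!}\sum\delta^{i\,i_2\cdots i_m}_{j\,j_2\cdots j_m}S_{i_2j_2}\cdots S_{i_mj_m}.$$
Now $\nabla_iS_{kl}=\langle\nabla_iB_{kl},\nu\rangle+\langle B_{kl},\nabla_i^\perp\nu\rangle$. The first term is symmetric in $i,k$ by the Codazzi equation, so it drops out. By (1),
$$Q=-\frac{w}{(m-2)!\,\tau^m}\sum\delta^{i\,k\,i_3\cdots i_m}_{j\,l\,j_3\cdots j_m}\,h_j\,\big\langle B_{kl},\,B(e_i,\nabla h)+h_i\nu\big\rangle\,S_{i_3j_3}\cdots S_{i_mj_m}. \tag{8}$$
For $m=2$ this reads $Q=w(\frac12|B|^2+\beta/\tau^2)$. In general,
$$|Q|\le C(1+|B|)^{m-2}\,w\,\tau^{2-m}\,|B|\,(|B|+\sigma). \tag{9}$$

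Near a critical point, $\tau$ is comparable to the distance from that point, so $Q$ is locally integrable. Outside a compact set $|Q|\le Cw(|B|^2+q)$. Thus $Q\in L^1$.

At a critical point $x$, put $S_0=S(x)$. In normal coordinates $y$ centered at $x$,
$$X=w(x)\det S_0\,\frac y{|S_0y|^m}+O(|y|^{2-m}).$$
Since $\int_{S^{m-1}}|S_0e|^{-m}\,de=\omega/|\det S_0|$, the flux of $X$ out of small balls about $x$ tends to $\omega(-1)^{\operatorname{ind}x}w(x)$.

On $\partial D_t$, for large $t$, the outward conormal is $e=\nabla h/\tau$, and
$$\langle X,e\rangle=w\tau^{1-m}\langle(\operatorname{cof}S)e,e\rangle=w\tau+O\big(w(q+|B|\sigma)\big).$$
The error is integrable on $M$. By the coarea formula, its integral over $\partial D_t$ tends to zero along some sequence $t\to\infty$. Along that sequence the flux tends to $\omega\Theta$, by Lemma 6. The divergence theorem completes the proof. ∎

## 6. Proof of Theorem 1 and Corollary 2

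Lemma 9 and Theorem 5 give properness, finite topological type and (a).

**Proof of (b).** We may assume $W<\infty$. If $T\ge\varepsilon_0$, Theorem 5 gives $\Theta\le C(T+W)$.

Suppose $T<\varepsilon_0$. Then $|B|_{op}<\mu$ and $\nabla^2u\ge\kappa^2uI$ everywhere. So $u$ has exactly one critical point $x_0$, a nondegenerate minimum. Put $\rho=\operatorname{dist}_M(x_0,\cdot)$, $U=U(x_0,1)$, $w_0=w(x_0)$ and $\sigma_0=\sigma(x_0)$. As in Lemma 9,
$$\tau\ge\kappa\tanh(\kappa\rho)\ge\delta\min\{\rho,1\},\qquad\text{where }\delta=\kappa\tanh\kappa .$$

Since $|\nabla h|\le1$, the weight $w$ is comparable to $w_0$ on $U(x_0,2)$. So (R) gives $\sup_Uw|B|^2\le CW$.

By (1), $|\nabla^\perp\nu|\le|B|+\sigma$. Gronwall's inequality along geodesics from $x_0$ then gives $\sup_Uw\sigma^2\le C(\sigma_0^2+W)$.

The Ricci curvature of $M$ is at least $-C$, so volume comparison gives $\operatorname{Vol}U\le\int_U\tau^{2-m}\le C$.

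Combine these bounds with Lemma 7 for $z=\sigma^2$, noting that $\{\tau<\delta\}\subset U$. We obtain
$$\int_Mw\tau^{2-m}|B|^2\le CW,\qquad \int_Mw\tau^{2-m}\sigma^2\le C(\sigma_0^2+W).$$
Theorem 3, (9) and the Cauchy–Schwarz inequality now yield
$$\Theta\le w_0+CW+C\sigma_0\sqrt W\le w_0+\tfrac12\sigma_0^2+CW.$$
Since $\tau(x_0)=0$, we have $w_0\le u(x_0)^{-1}=\sqrt{1-\sigma_0^2}\le1-\frac12\sigma_0^2$. Thus $\Theta\le1+CW$.

**Proof of (c).** We may assume $J=\omega\Theta/m<\infty$. Put
$$P=|B(\nabla h,\cdot)|^2,\qquad G_{ij}=\tfrac12|B|^2\delta_{ij}-\sum_k\langle B_{ik},B_{jk}\rangle.$$
The Codazzi equation and minimality give $\operatorname{div}B=0$ and $\operatorname{div}G=0$. When $m=2$, $G$ vanishes identically.

We have $\operatorname{tr}G=(\frac m2-1)|B|^2$ and $G(\nabla h,\nabla h)=\frac12\tau^2|B|^2-P$. So (1) gives
$$\operatorname{div}(wG\nabla h)=w\big(-|B|^2+\tfrac m2q|B|^2+mP+\langle G,A\rangle\big),$$
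$$\operatorname{div}(wA\nabla h)=w\big(-P-(m+1)\beta+|A|^2\big).$$

For $0<\epsilon\le1$ let $Z=u^{-\epsilon}w\,(G+(m+1)A)\nabla h$. Differentiating the factor $u^{-\epsilon}$ contributes
$$-\epsilon u^{-\epsilon}w\big(\tfrac12\tau^2|B|^2-P+(m+1)\beta\big)$$
to $\operatorname{div}Z$. The total coefficient of $P$ is therefore $\epsilon-1\le0$, and
$$\operatorname{div}Z\le u^{-\epsilon}w\,(-|B|^2+\mathcal R),\qquad \mathcal R=C\big(q|B|^2+(1+|G|)|B|\sqrt q\big).$$

Off $\Omega$ we have $|B|\le C$, so $\mathcal R\le\frac12|B|^2+Cq$. On $\Omega$ we have $\mathcal R\le C|B|^m$; for $m=2$ this uses $G=0$.

By (3), $u^{-\epsilon}w\in L^1$, and $B$ is bounded by Lemma 9. So $Z$ and $\operatorname{div}Z$ are integrable. As $M$ is complete, a cutoff argument gives $\int\operatorname{div}Z=0$. Hence
$$\tfrac12\int_Mu^{-\epsilon}w|B|^2\le C(J+T).$$
Let $\epsilon\to0$. ∎

**Proof of Corollary 2.** If $B\in L^p$, then $T<\infty$, so Theorem 1 applies. Add (a) and (b), and use the last estimate of Theorem 5. ∎

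## 7. Proof of Theorem 4

Lemma 9 provides $R$. For $t\ge R$ we have $\chi(D_t)=\chi(M)$. We may assume $W<\infty$, since otherwise the right side of the inequality is infinite. Then $J$ and $\Theta$ are finite.

Put $s=|\nabla^\perp r|^2$, and note that $s\le q$. From $\Delta r=(1+s)\coth r$ we get
$$\operatorname{div}\big(\tanh(r/2)\nabla r\big)=1+s\tanh^2(r/2),\qquad \operatorname{div}\frac{\nabla r}{\sinh r}=\frac{2us}{u^2-1}.$$
Let $\Gamma(t)=(\sinh t)^{-1}\int_{\partial D_t}|\nabla r|=F(t)\coth^2t$. These identities and Lemma 6 give
$$\operatorname{Vol}(D_t)=(\cosh t-1)\Gamma(t)-\int_{D_t}s\tanh^2\frac r2,\qquad \Gamma(t)=2\pi\Theta-\int_{\{r>t\}}\frac{2us}{u^2-1}.$$

The Gauss curvature of $M$ is $-1-\frac12|B|^2$. The geodesic curvature of $\partial D_t$ is $(\coth t+\gamma)/|\nabla r|$, where $\gamma=\langle B(e,e),\nabla^\perp r\rangle$ and $e$ is the unit tangent. Minimality gives $|\gamma|\le|B|\sqrt{s/2}$.

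Since $1/|\nabla r|=|\nabla r|+s/|\nabla r|$, the Gauss–Bonnet theorem becomes
$$2\pi\chi(M)+\frac12\int_{D_t}|B|^2=\Gamma(t)+\int_{D_t}s\tanh^2\frac r2+\int_{\partial D_t}\frac{s\coth r+\gamma}{|\nabla r|}. \tag{10}$$

**The inequality.** Let $\phi=1$ on $[0,R]$ and $\phi(t)=\operatorname{sech}(t-R)$ for $t\ge R$. Integrate (10) against the probability measure $-\phi'(t)\,dt$. All terms converge absolutely, since $\int w(s+|B|^2)<\infty$. Writing $\phi=\phi(r)$, we obtain
$$2\pi\chi(M)+\frac12\int_M\phi|B|^2=2\pi\Theta+\int_M(\alpha s+|\phi'|\gamma),$$
where
$$\alpha=\phi\,\frac{u^2+1}{u^2-1}-\frac{2u}{u^2-1}+|\phi'|\coth r.$$

For $r\le R$ we have $\alpha=\tanh^2(r/2)\ge0$ and $\phi'=0$.

For $r\ge R\ge3$ we have $2u/(u^2-1)\le5e^{-r}$ and $\phi\ge e^{R-r}\ge20e^{-r}$. So $\alpha\ge\phi/2$. Since $(\phi')^2=\phi^2(1-\phi^2)$,
$$\alpha s+|\phi'|\gamma\ge\frac{\phi s}2-|\phi'||B|\sqrt{s/2}\ge-\frac14\phi(1-\phi^2)|B|^2.$$
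Therefore
$$\Theta-\chi(M)\le\frac1{4\pi}\int_M\frac{3\phi-\phi^3}2\,|B|^2.$$
Finally, $(3\phi-\phi^3)/2\le\min\{1,3e^{R-r}\}$.

**The identity.** Suppose $\int|B|^2<\infty$. We have $s\coth r+\gamma\ge-|B|^2/8$. Also $\int_{\partial D_t}|B|^2/|\nabla r|\to0$ along a sequence $t\to\infty$. So (10) shows that $\int s\tanh^2(r/2)<\infty$, and hence $s\in L^1$.

The boundary term in (10) is then an integrable function of $t$, so it tends to zero along a sequence. Passing to the limit gives the identity.

**Equality in (CO).** Equality forces $s\equiv0$, that is, $\nu\equiv0$. By (1), $\nabla^2u=uI$ and $B(\nabla h,\cdot)=0$. Thus $u$ has a single critical point. At that point $\bar\nabla u=0$, so it is mapped to $o$. At every other point, the trace-free form $B$ on a two-dimensional space has a nonzero null vector, so $B=0$. ∎

## 8. Optimality

**Corollary 2 fails for $1<p<m$.** The spherical catenoids in $\mathbb H^{m+1}$ [8] are complete minimal hypersurfaces $\mathbb R\times S^{m-1}$ with metric $d\ell^2+y(\ell)^2g_{S^{m-1}}$. They satisfy
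$$\dot y^2=1+y^2-a^2y^{2-2m},\qquad |B|^2=m(m-1)a^2y^{-2m},\qquad a^2=y_0^{2m-2}(1+y_0^2),$$
where $y_0=\min y>0$ is arbitrary. Since $\dot y^2\ge1-(y_0/y)^{2m-2}$, for $y_0\le1$ we have
$$\int|B|^p\le Cy_0^{m-p}\int_1^\infty\frac{z^{m-1-mp}}{\sqrt{1-z^{2-2m}}}\,dz.$$
This tends to $0$ with $y_0$. But $b_{m-1}=1$, and $\Theta\ge1$ when $o\in M$.

**There is no version for $p=\infty$.** We use Uhlenbeck's construction [14]. Let $\varphi$ be a holomorphic quadratic differential of bounded norm on the hyperbolic disc $(\mathbb D,g_0)$. For small $\epsilon$, the equation
$$\Delta_0v=e^{2v}-1+\tfrac12\epsilon^2|\operatorname{Re}\varphi|_0^2\,e^{-2v}$$
has the subsolution $-\frac12\log2$ and the supersolution $0$. So it has a solution between them.

The metric $e^{2v}g_0$ and the form $\epsilon\operatorname{Re}\varphi$ satisfy the Gauss and Codazzi equations. They define a complete minimal disc $\Sigma_\epsilon$ in $\mathbb H^3$, with $|B|$ comparable to $\epsilon|\varphi|_0$.

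Take $\varphi\ne0$ invariant under a cocompact Fuchsian group. Then $T=0$ for small $\epsilon$. On each translate of a compact fundamental domain, $w$ varies by a bounded factor and the mean of $|B|^2$ is bounded below. So $W$ is at least a positive multiple of
$$\int w\ge\int_0^\infty F(t)\tanh t\,dt=\infty.$$
By Theorem 1(c), $\Theta=\infty$, although $\|B\|_\infty$ is arbitrarily small.

**The exponent $2$ is optimal for all $p\ge m\ge2$.** Now take $\varphi=dz^2$, whose norm is a multiple of $(1-|z|^2)^2$. Write $\mathbb H^{m+1}$ as the warped product $\mathbb H^{m-2}\times_{\cosh t}\mathbb H^3$, where $t$ is the distance to a point of $\mathbb H^{m-2}$.

The hypersurface $M_\epsilon=\mathbb H^{m-2}\times\Sigma_\epsilon$ is complete and minimal, with $|B|=|B_{\Sigma_\epsilon}|/\cosh t$. (For $m=2$ it is $\Sigma_\epsilon$.) Hence
$$\int_{M_\epsilon}|B|^p=\int_{\mathbb H^{m-2}}\cosh^{2-p}t\cdot\int_{\Sigma_\epsilon}|B_{\Sigma_\epsilon}|^p\le C\epsilon^p.$$

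Let $o\in M_\epsilon$ be the point $t=0$, $z=0$. Then $|B(o)|\ge c\epsilon$, while $|B|\le C\epsilon$ everywhere. Interior estimates for Simons' equation give $|\nabla B|\le C\epsilon$.

By (1), $\nabla^\perp(u\nu)=-B(\cdot,\nabla u)$. Along the geodesic from $o$ with unit initial velocity $e$, this gives
$$u\sigma=\tfrac12\rho^2|B_o(e,e)|+O(\epsilon\rho^3).$$
So $\int\sigma^2\ge c\epsilon^2$ over a small intrinsic ball about $o$ whose radius is independent of $\epsilon$.

With $s=|\nabla^\perp r|^2\ge\sigma^2$, we have $\operatorname{div}(\sinh^{1-m}r\,\nabla r)=msu/\sinh^mr$. The flux of this field tends to $\omega\Theta$ at infinity, and to at least $\omega$ at $o$. Therefore
$$\omega(\Theta-1)\ge m\int_{M_\epsilon}\frac{su}{\sinh^mr}\ge c\epsilon^2.$$
Thus $\Theta-1\ge c\|B\|_p^2$ along a family with $0<\|B\|_p\to0$.
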